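\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lap}{\mathsf{L}}
\newcommand{\Lin}{\mathsf{L}^{\mathrm{in}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\p}{\bm{p}}
\newcommand{\g}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\w}{\bm{w}}
\newcommand{\ft}{\tilde f}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\re}{\operatorname{Re}}
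\newcommand{\longthmtitle}[1]{\mbox{}\textup{\textsl{(#1):}}}
\newcommand{\oprocend}{\unskip\hfill$\bullet$}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{Distributed continuous-time nonsmooth convex optimization on
  strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper is concerned with continuous-time dynamics by which agents
  communicating over a directed graph minimize a sum of convex
  functions. Gharesifard and Cort\'es proved that a
  proportional-integral dynamics with a large gain $\alpha$ does so on
  weight-balanced digraphs when the gradients are $K$-Lipschitz, and
  suggested that smoothness is not needed. We show that the exact
  worst-case condition is $\alpha^2\ge4+K^2/\mu^2$, where $\mu$ is the
  algebraic connectivity. We also show that the suggestion fails on every
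  strongly connected weight-balanced digraph that is not undirected: a
  single convex objective produces a periodic orbit for every gain. We then remove
  this obstruction with one additional filter state. The new dynamics
  converges to a minimizer for arbitrary closed convex functions, with a
  constant gain that depends on the network alone. Finally, we give a
  self-tuning version that converges on every strongly connected
  digraph, has no design parameter, and keeps its gains bounded.
\end{abstract}

\section{Introduction}

Minimizing a sum of privately known convex functions is a basic task in
networked estimation, learning and control. On undirected graphs, the
proportional-integral dynamics of Wang and Elia~\cite{WE} solves it
without tuning, also for nonsmooth functions and local
constraints~\cite{GC,ZYH}. Gharesifard and
Cort\'es~\cite[Theorem~5.4]{GC} extended this dynamics to
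weight-balanced digraphs by means of a design parameter, for functions
with globally Lipschitz gradients. They suggested that their result
holds for all locally Lipschitz convex functions~\cite[Remark~5.5]{GC}.
Among the questions they left open are this extension, general digraphs,
constraints, distributed selection of the parameter, and discretization.

Later work on digraphs has followed three routes. The constant-gain
results of~\cite{KCM,LCH,LAL} use Lipschitz gradients and strong
convexity. Among them,~\cite{LAL} treats the dynamics of~\cite{GC} and
proves convergence for $\alpha>2$ if the gradient term is scaled down
enough. Adaptive gains~\cite{LDSL,YBCD,ZHLJ} remove the need for global
constants, for differentiable functions with a unique minimizer.
Diminishing stepsizes~\cite{NO,TG} handle merely convex functions with
bounded subgradients. Some of these works allow time-varying graphs or
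nonconvex summands, which we do not consider. Closest in spirit to our
design are methods that replace the exact averaging of a centralized
primal-dual scheme by a consensus process. These run an inner consensus
loop at every iteration~\cite{KS}, assume strong convexity~\cite{RK}, or
reach an approximate solution~\cite{LZH}. We know of no earlier dynamics
with bounded gains and no vanishing stepsize that is proved to converge on
digraphs for all nonsmooth convex functions.

Our contributions are as follows. First, we determine the exact gain
that the dynamics of~\cite{GC} needs in the worst case over all problems
with a given Lipschitz constant and algebraic connectivity
(Theorem~\ref{th:sharp}). Second, we disprove the nonsmooth extension:
it is true for undirected graphs and false for every other strongly
connected weight-balanced digraph (Theorem~\ref{th:fail}). Third, we
introduce a dynamics with one more state that converges for all closed
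convex functions, including those that encode local constraints, under a
condition that does not involve the functions
(Theorem~\ref{th:const}). It has a discrete-time version with a constant
stepsize and one communication round per iteration
(Corollary~\ref{co:discrete}). Our main result, Theorem~\ref{th:main},
then removes both weight balance and the design parameter. The proofs
rest on changes of coordinates that expose a monotone structure, and on
the construction of convex functions around prescribed periodic orbits.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and its induced matrix norm,
$\ones$ for the vector of ones, $\im$ for the imaginary unit, and $u^H$
for the conjugate transpose. Vectors $\x=(x^1,\dots,x^n)\in(\R^d)^n$ are
in boldface. An $n\times n$ matrix acts on them through its Kronecker
product with the identity, and we use the same symbol for both. Let
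$P=\frac1n\ones\ones^T$, $\Pi=I-P$, and
$\Z=\{\x \mid \sum_ix^i=0\}$. Thus $\Pi$ is the orthogonal projection
onto $\Z$, and $\Pi\x=0$ means that all the $x^i$ agree. The spaces
$L^1$ and $L^2$ refer to the time interval $[0,\infty)$.

\subsection{Graph theory}

We use the conventions of~\cite{GC,BCM}. A digraph $\G$ on $n\ge2$
vertices has an adjacency matrix $\mathsf A=(a_{ij})$ with $a_{ij}\ge0$
and $a_{ii}=0$, where $a_{ij}>0$ means that $i$ receives information
from $j$. Let $d_i^{\rm out}=\sum_ja_{ij}$ and $d_i^{\rm in}=\sum_ja_{ji}$.
The Laplacian is $\Lap=\diag(d^{\rm out})-\mathsf A$. The digraph is
\emph{weight-balanced} if $d^{\rm out}=d^{\rm in}$ and \emph{undirected}
if $\Lap=\Lap^T$.

If $\G$ is strongly connected and weight-balanced, then
$\frac12(\Lap+\Lap^T)$ is positive semidefinite with a simple zero
eigenvalue. Its smallest nonzero eigenvalue $\mu$ is the \emph{algebraic
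connectivity}, and
\begin{equation}\label{eq:mu}
  \Lap=\Pi\Lap=\Lap\Pi,\qquad \x^T\Lap\x\ge\mu\|\Pi\x\|^2,\qquad
  \|\Lap\x\|\ge\mu\|\Pi\x\|.
\end{equation}
In particular, $\Lap$ is invertible on $\Z$, and its pseudoinverse
satisfies $\Lap^\dagger\Lap=\Lap\Lap^\dagger=\Pi$.

For any strongly connected $\G$, let $\Lin=\diag(d^{\rm in})-\mathsf A$.
This is the transpose of the Laplacian of the reversed digraph, so
$\ones^T\Lin=0$. By the Perron--Frobenius theorem, $e^{-t\Lin}\ones$ has
positive entries with sum $n$, and converges exponentially to a vector
$q^\infty$ with positive entries and $\Lin q^\infty=0$.

\subsection{Nonsmooth analysis}

We call $\Phi:\R^N\to\R\cup\{+\infty\}$ \emph{closed convex} if it is
convex, lower semicontinuous and not identically $+\infty$. Such a
function is bounded below on bounded sets, and its subdifferential
$\partial\Phi$ is maximal monotone with closed graph~\cite{BC}. A
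real-valued convex function is locally Lipschitz, and its subdifferential
is the generalized gradient used in~\cite{GC}. If $\Phi$ is convex with
$K$-Lipschitz gradient, the Baillon--Haddad theorem~\cite{BC} gives
\begin{equation}\label{eq:coco}
  (w-w')^T(\nabla\Phi(w)-\nabla\Phi(w'))\ge
  K^{-1}\|\nabla\Phi(w)-\nabla\Phi(w')\|^2 .
\end{equation}

\subsection{Set-valued dynamical systems}

A solution of a differential inclusion is a locally absolutely continuous
curve that satisfies it almost everywhere. Differential inequalities are
understood in the same sense. The following is
in~\cite[Chapter~III]{Br} for globally Lipschitz $F$, and the local
version follows by modifying $F$ outside a compact set.

\begin{lemma}\longthmtitle{Perturbed subgradient flows}\label{le:exist}
  Let $\Phi$ be closed convex and let $F$ be locally Lipschitz on an open
  set $U$. From each point of $U\cap\dom\Phi$, the inclusion
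  $\dot w\in-\partial\Phi(w)+F(w)$ has a unique maximal solution. It is
  defined for all $t\ge0$ if, on bounded time intervals, it stays in
  compact subsets of $U$. Moreover, $\dot w$ is locally square
  integrable, $\Phi(w(t))$ is locally absolutely continuous, and, for almost
  every $t$, $\frac{d}{dt}\Phi(w)=g^T\dot w$ for all $g\in\partial\Phi(w)$.
\end{lemma}

\section{Problem statement and equivalent formulations}

Each vertex $i$ of a strongly connected digraph is an agent that knows a
closed convex function $f^i$ on $\R^d$. A private constraint is included
by letting $f^i$ equal $+\infty$ outside the constraint set. The agents
seek a minimizer of $f=\sum_if^i$. Equivalently, they solve
\begin{equation}\label{eq:problem}
  \text{minimize}\quad\ft(\x)=\sum_{i=1}^nf^i(x^i)\qquad
  \text{subject to}\quad\Pi\x=0 .
\end{equation}
We call $(\x^*,\p^*)$ an \emph{optimal pair} if $\Pi\x^*=0$, $\p^*\in\Z$
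and $-\p^*\in\partial\ft(\x^*)$. Given such a pair, let
\[
  D(\x)=\ft(\x)-\ft(\x^*)+(\p^*)^T(\x-\x^*).
\]
The subgradient inequalities at $\x^*$ and at $\x$ give
\begin{equation}\label{eq:gap}
  0\le D(\x)\le(\x-\x^*)^T(\g+\p^*)\qquad
  \text{for all }\g\in\partial\ft(\x).
\end{equation}
Since $(\p^*)^T(\x-\x^*)=(\p^*)^T\Pi\x$, it follows that $\x^*$
solves~\eqref{eq:problem}. Conversely, by the sum
rule~\cite[Theorem~23.8]{Ro}, every solution belongs to an optimal pair
if the relative interiors of the sets $\dom f^i$ have a common point.
\emph{We assume throughout that an optimal pair exists.} For real-valued
functions, this says only that $f$ has a minimizer.

\section{Proportional-integral optimization on weight-balanced digraphs}

In this section $\G$ is strongly connected and weight-balanced. The
dynamics of~\cite{GC}, with gain $\alpha>0$, is
\begin{equation}\label{eq:PI}
  \dot\x+\alpha\Lap\x+\Lap\z\in-\partial\ft(\x),\qquad\dot\z=\Lap\x .
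\end{equation}
A point $(\x^*,\z^*)$ is an equilibrium exactly when $(\x^*,\Lap\z^*)$
is an optimal pair.

\subsection{The exact gain for smooth functions}

The worst case is approached by long directed cycles. Given $\mu>0$ and
$n\ge5$, consider the cycle with $(\Lap x)_j=a(x_j-x_{j-1})$, indices
modulo $n$, and $a=\mu/(1-\cos\frac{2\pi}n)$. Its algebraic connectivity
is $\mu$. The vector $\zeta=(e^{2\pi\im j/n})_j$ is an eigenvector of
$\Lap$ with eigenvalue $\lambda=\mu+\im\nu$, where
$\nu=\mu\cot\frac\pi n>\mu$.

\begin{lemma}\longthmtitle{Rotating solutions on cycles}\label{le:cycle}
  On this cycle, let $Q=(\alpha^2-4)\nu^2+4\mu^2$ and consider the system
  $\dot x=-\alpha\Lap x-\Lap z-hx$, $\dot z=\Lap x$ on $\C^n\times\C^n$.
  \begin{enumerate}
  \item If $Q\ge0$ and
    $h=\mu(\alpha\mu^2+\nu\sqrt Q)/(\nu^2-\mu^2)$, there is a periodic
    solution with $x=e^{-\im\omega t}\zeta$, $\omega>0$.
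  \item If $Q<0$ and $h=0$, there is a solution with $x=e^{st}\zeta$,
    $\re s>0$.
  \end{enumerate}
\end{lemma}
\begin{IEEEproof}
  For $s\ne0$, the curve $x=e^{st}\zeta$, $z=\lambda x/s$ is a solution
  if $s+\alpha\lambda+\lambda^2/s+h=0$. For $s=-\im\omega$, the imaginary
  and real parts of this equation are
  \[
    \omega^2-\alpha\nu\omega+\nu^2-\mu^2=0,\qquad
    h=\mu(2\nu/\omega-\alpha).
  \]
  The root $\omega=\frac12(\alpha\nu-\sqrt Q)>0$ gives (i). If $Q<0$,
  then $\alpha<2$ and $(4-\alpha^2)\nu^2>4\mu^2>\alpha^2\mu^2$. Hence
  $s=-\frac\lambda2(\alpha+\im\sqrt{4-\alpha^2})$, which solves the
  equation for $h=0$, has positive real part.
\end{IEEEproof}

\begin{theorem}\longthmtitle{Exact threshold for the convergence
    of~\eqref{eq:PI}}\label{th:sharp}
  Let $K,\mu>0$ and $\alpha^*=\sqrt{4+K^2/\mu^2}$.
  \begin{enumerate}
  \item Let $\G$ be strongly connected and weight-balanced with algebraic
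    connectivity $\mu$, and let each $f^i$ be convex with $K$-Lipschitz
    gradient. If $\alpha\ge\alpha^*$, every trajectory of~\eqref{eq:PI}
    converges to an equilibrium.
  \item If $0<\alpha<\alpha^*$, there are a directed cycle with algebraic
    connectivity $\mu$ and $h\in[0,K]$ such that, for $d=1$ and
    $f^i(x)=hx^2/2$, some trajectory of~\eqref{eq:PI} has $\|\Pi\x(t)\|$
    bounded away from zero.
  \end{enumerate}
\end{theorem}
\begin{IEEEproof}
  To prove (i), let $\beta_+>\beta_->0$ be the roots of
  $\beta^2-\alpha\beta+1=0$, so that
  $\sigma=\beta_+-\beta_-=\sqrt{\alpha^2-4}\ge K/\mu$. The quantity $P\z$
  is conserved. Fix any equilibrium with $P\z^*=P\z(0)$; one exists
  because $\z^*$ can be shifted by agreement vectors. Put
  $\tilde\x=\x-\x^*$, $\tilde\z=\z-\z^*\in\Z$,
  $\g=\nabla\ft(\x)-\nabla\ft(\x^*)$, and
  $\y_\pm=\Pi(\beta_\pm\tilde\x+\tilde\z)$. Since
  $\alpha\beta_\pm-1=\beta_\pm^2$,
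  \[
    \dot\y_\pm=-\beta_\pm(\Lap\y_\pm+\Pi\g),\qquad
    P\dot{\tilde\x}=-P\g,\qquad\y_+-\y_-=\sigma\Pi\tilde\x .
  \]
  The function
  \[
    V=\frac\sigma2\|P\tilde\x\|^2+\frac1{2\beta_+}\|\y_+\|^2
    +\frac1{2\beta_-}\|\y_-\|^2
  \]
  is positive definite in $(\tilde\x,\tilde\z)\in\R^{nd}\times\Z$. Using
  $\y_++\y_-=\sigma\Pi\tilde\x+2\y_-$, and then \eqref{eq:mu}
  and~\eqref{eq:coco}, we get
  \begin{align*}
    \dot V&=-\sigma\tilde\x^T\g-\y_+^T\Lap\y_+-\y_-^T\Lap\y_--2\y_-^T\g\\
    &\le-\mu\|\y_+\|^2-\mu^{-1}\|\g+\mu\y_-\|^2 .
  \end{align*}
  So the trajectory is bounded. By LaSalle's principle, its limit set is
  an invariant set on which $\y_+=0$ and $\g=-\mu\y_-\in\Z$. On this set
  $\dot\y_+=0$, which forces $\Pi\g=0$, and hence $\g=\y_-=0$. Thus
  $\Pi\x=0$, $\z=\z^*$ and $\nabla\ft(\x)=\nabla\ft(\x^*)$ there, so every
  limit point is an equilibrium. If we center $V$ at one of them, $V$ is
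  nonincreasing and tends to zero along a sequence. The trajectory
  therefore converges to it.

  To prove (ii), let $n\to\infty$ in Lemma~\ref{le:cycle}, so that
  $\nu\to\infty$. If $\alpha<2$, then $Q<0$ for large $n$. If
  $2\le\alpha<\alpha^*$, then $Q>0$ and
  $h\to\mu\sqrt{\alpha^2-4}<K$. In either case, take the real part of the
  solution in the lemma and note that
  $\|\Pi\re(c\zeta)\|^2=n|c|^2/2$ for $c\in\C$.
\end{IEEEproof}

\begin{remark}\longthmtitle{Comparison with the known range}
  The condition in~\cite[Theorem~5.4]{GC} requires $\alpha\ge2\sqrt2$ and
  is asymptotic to $\alpha>2K/\mu$ as $K/\mu\to\infty$. It yields
  convergence to the solution set. Theorem~\ref{th:sharp} lowers these
  two values to $2$ and $K/\mu$, cannot be improved in terms of $K$ and
  $\mu$, and yields convergence to a point even if there are infinitely
  many minimizers. Coordinates of the form $\beta\x+\z$ come
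  from~\cite{GC}. What is new is to use two of them, chosen so that the
  linear part decouples. \oprocend
\end{remark}

\subsection{Counterexamples for nonsmooth functions}

A very simple problem already contradicts the suggestion
in~\cite[Remark~5.5]{GC}.

\begin{example}
  On a directed cycle with $n\ge5$, let $f^j(x)=|x|$ on $\R^2=\C$. Let
  $\alpha\ge2$, so that $Q>0$, and divide the solution of
  Lemma~\ref{le:cycle}(i) by $h$. Then $|x_j|=1/h$ and
  $\nabla f^j(x_j)=hx_j$, so this is a periodic solution
  of~\eqref{eq:PI} that never approaches agreement. \oprocend
\end{example}

The next result shows that any asymmetry has the same effect. Rotating
orbits in a larger dimension have been used to obtain counterexamples in
other settings; see~\cite{KhS,GTD}. Here we use the agreement direction
to turn $n$ conditions, one for each agent, into a single condition on
$\Lap^2$.

\begin{theorem}\longthmtitle{Failure of~\eqref{eq:PI} on every digraph
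    that is not undirected}\label{th:fail}
  Let $\G$ be strongly connected and weight-balanced with
  $\Lap\ne\Lap^T$, and let $d=4$.
  \begin{enumerate}
  \item There are convex functions $f^j:\R^4\to\R$, all minimized at the
    origin, such that for every $\alpha>0$ the dynamics~\eqref{eq:PI} has
    a periodic solution on which $\|\Pi\x\|$ is a positive constant.
  \item There is $C>0$ such that, for every $\alpha>0$, a periodic
    solution of this kind exists for some convex quadratic forms $f^j$ with
    $C(1+\alpha)$-Lipschitz gradients.
  \end{enumerate}
\end{theorem}
\begin{IEEEproof}
  Identify $\R^4$ with $\C^2$, with inner product $\re u^Hx$. Let
  $\omega>0$, $\rho=\alpha\omega$, and $R=\Lap^2+\im\rho\Lap$. For
  $X\in(\C^2)^n$, the curve $\x=e^{\im\omega t}X$,
  $\z=\Lap\x/(\im\omega)$ solves~\eqref{eq:PI} provided that
  \begin{equation}\label{eq:wave}
    U=\frac\im\omega(R-\omega^2I)X\quad\text{satisfies}\quad
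    e^{\im\varphi}U^j\in\partial f^j(e^{\im\varphi}X^j)
    \quad\text{for all }j,\varphi .
  \end{equation}
  We first construct $X$ with $(X^j)^HU^j>0$ for every $j$, and then the
  functions.

  \emph{Step 1: the matrix $M=\Lap^2$ is not symmetric.} Write
  $\Lap=S+J$ with $S$ symmetric and $J\neq0$ skew-symmetric. Then
  $M-M^T=2(SJ+JS)$. In an orthonormal eigenbasis of $S$, with eigenvalues
  $0=s_1<s_2\le\dots\le s_n$, this matrix has entries $2(s_k+s_l)J_{kl}$.
  They do not all vanish, because $J_{11}=0$ and $J\ne0$.

  Back in the standard basis, choose $k\ne l$ with $M_{kl}<M_{lk}$. Let
  $y\in\C^n$ have $y_k=1$, $y_l=\im$, and all other entries zero. Put
  $b_j=\bar y_j(My)_j$. Then $b_k=M_{kk}+\im M_{kl}$,
  $b_l=M_{ll}-\im M_{lk}$, and the other $b_j$ vanish. Since
  $M_{jj}=(d_j^{\rm out})^2+\sum_ia_{ji}a_{ij}>0$, we can write
  \[
    \frac1n\sum_jb_j=\tau_0^2-\im\kappa_0,\qquad\tau_0,\kappa_0>0 .
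  \]

  \emph{Step 2: construction of the orbits.} For $\tau>0$ and
  $\xi\in\C^n$ with $\ones^T\xi=0$, define
  \[
    N=\tau\ones+\omega^2\xi/\tau,\qquad W=\im(R\xi/\tau-N),\qquad
    Y=\im(R-\omega^2I)y .
  \]
  Take $X^j=(N_j/\omega,\,y_j)$. Since $R\ones=0$, the vector $U$
  in~\eqref{eq:wave} is $U^j=(W_j,\,Y_j/\omega)$. Thus, for real $\kappa$, we have
  $(X^j)^HU^j=\kappa/\omega$ for all $j$ if
  \begin{equation}\label{eq:ift}
    \bar N_jW_j+\bar y_jY_j=\kappa,\qquad j=1,\dots,n .
  \end{equation}
  Regard \eqref{eq:ift} as $2n$ real equations in the $2n$ real unknowns
  $(\tau,\kappa,\xi)$, with independent parameters $(\omega,\rho)$. The
  equations are smooth near $\omega=\rho=0$, where they reduce to
  \[
    M\xi+b=(\tau^2-\im\kappa)\ones .
  \]
  Because $M$ is a bijection of the zero-sum vectors, this has a solution
  $(\tau_0,\kappa_0,\xi_0)$, and the derivative
  $(\tau',\kappa',\xi')\mapsto M\xi'-(2\tau_0\tau'-\im\kappa')\ones$ is
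  invertible. The implicit function theorem gives a smooth solution
  of~\eqref{eq:ift} for $(\omega,\rho)$ near the origin, with
  $\tau\ge\tau_0/2$ and $\kappa\ge\kappa_0/2$.

  For a small $\epsilon>0$ and $s=\log(1+\alpha)\ge0$, set
  $\omega=\epsilon e^{-s}$ and $\rho=\epsilon(1-e^{-s})$. Then
  $\rho=\alpha\omega$, as required. Now $N,W,Y$ are smooth functions of
  $s\in[0,\infty)$, bounded together with their first derivatives. As
  $\epsilon\to0$, they tend uniformly to their values at the origin.
  Since $y_k\ne y_l$, we have $\Pi X\ne0$.

  \emph{Step 3: proof of (ii).} The matrix
  $H^j=(\omega/\kappa)U^j(U^j)^H$ is Hermitian positive semidefinite and
  satisfies $H^jX^j=U^j$. So \eqref{eq:wave} holds for
  $f^j(x)=\frac12x^HH^jx$. Moreover, $\|U^j\|=O(1/\omega)$ gives
  $\|H^j\|=O(1/\omega)=O(1+\alpha)$.

  \emph{Step 4: proof of (i).} We rescale the orbits so that they all fit
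  one convex function per agent. Fix $j$ and let
  \[
    E(r,s)=\epsilon\,U^j(r)^HX^j(s)=A(r,s)e^s+B(r)e^r,
  \]
  where $A(r,s)=\overline{W_j(r)}N_j(s)$ and $B(r)=\overline{Y_j(r)}y_j$.
  As $\epsilon\to0$, $B$ tends uniformly to $B_0=\overline{\im b_j}$ and
  $A$ to $A_0=\kappa_0-B_0$. We claim that, for small $\epsilon$, the
  function $\ell=\log|E|$ is smooth and $\ell_r,\ell_s,\ell_{rs}$ are
  bounded on $[0,\infty)^2$.

  If $j\notin\{k,l\}$, then $E=Ae^s$ with $A$ close to $\kappa_0$, and the
  claim is clear. If $j\in\{k,l\}$, then $B_0$ has imaginary part
  $-M_{jj}\ne0$. The segment from $A_0$ to $B_0$ then meets the real axis
  only at $\kappa_0/2$, so it avoids the origin. Hence
  $|E|\ge c_1(e^r+e^s)$ for some $c_1>0$ when $\epsilon$ is small. As
  $E_r,E_s,E_{rs}$ are $O(e^r+e^s)$, the claim follows.

  Fix such an $\epsilon$. Choose $\Lambda>0$, the same for all $j$, so
  large that $\Lambda+\ell_r\ge1$ and
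  $(\Lambda+\ell_r)(\Lambda+\ell_s)+\ell_{rs}>0$ everywhere. Let
  $\hat X(s)=e^{\Lambda s}X^j(s)$, $\hat U(s)=e^{\Lambda s}U^j(s)$, and
  \[
    \Psi(r,s)=|\hat U(r)^H\hat X(s)|=\epsilon^{-1}e^{\Lambda(r+s)+\ell(r,s)} .
  \]
  Write $\Psi_1$ for the derivative in the first argument. By the choice
  of $\Lambda$, $\Psi_1\ge\Psi$, and $\Psi_1(r,s)$ is increasing in $s$.
  Define
  \[
    f^j(x)=\sup_{r\ge0}\big\{|\hat U(r)^Hx|-c(r)\big\},\qquad
    c(r)=\int_0^r\Psi_1(u,u)\,du .
  \]
  Since $\Psi(u,u)=\epsilon^{-1}\kappa e^{(2\Lambda+1)u}$, the function
  $c(r)$ grows at least like $e^{(2\Lambda+1)r}$, while
  $\|\hat U(r)\|=O(e^{(\Lambda+1)r})$. So $f^j$ is finite. It is convex
  and even, hence minimized at the origin.

  At $x=e^{\im\varphi}\hat X(s)$, the expression in braces is
  $\Psi(r,s)-c(r)$. Its derivative $\Psi_1(r,s)-\Psi_1(r,r)$ has the sign
  of $s-r$, so the supremum is attained at $r=s$. Because
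  $\hat U(s)^H\hat X(s)>0$, the affine minorant
  $x\mapsto\re[(e^{\im\varphi}\hat U(s))^Hx]-c(s)$ of $f^j$ is exact at
  that point. Therefore
  $e^{\im\varphi}\hat U(s)\in\partial f^j(e^{\im\varphi}\hat X(s))$. This
  is~\eqref{eq:wave} for $e^{\Lambda s}X(s)$ and $\alpha=e^s-1$, and the
  functions $f^j$ do not depend on $s$.
\end{IEEEproof}

\begin{remark}\longthmtitle{A dichotomy}
  On connected undirected graphs, \eqref{eq:PI} with $\alpha=1$ converges for all
  real-valued convex functions~\cite[Theorem~4.1]{GC}. So the nonsmooth
  extension holds if and only if $\Lap=\Lap^T$, even when the gain may
  depend on the objective. Part (ii) shows that on each of the other
  digraphs the required gain grows linearly with $K$, as in
  Theorem~\ref{th:sharp}. \oprocend
\end{remark}

\section{Nonsmooth distributed optimization on directed networks}

The obstruction above comes from the multiplier $\Lap\z$, whose
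derivative $\Lap^2\x$ is not a symmetric function of $\x$. We now arrange
for the multiplier to integrate the symmetric quantity $\Pi\x$, up to a
term that is a function of the state.

\subsection{A constant gain on weight-balanced digraphs}

Consider the distributed dynamics
\begin{equation}\label{eq:new}
  \dot\x+\alpha\Lap\x+\z\in-\partial\ft(\x),\qquad
  \dot\z=\bv,\qquad\dot\bv=\Lap(\x-\bv).
\end{equation}
The last equation is the dynamic average consensus filter of~\cite{SOM},
in which $\bv$ estimates $\Pi\x$. We do not need this estimate to be
accurate, because its accumulated error can be written down exactly.

\begin{theorem}\longthmtitle{Asymptotic convergence of~\eqref{eq:new} on
    weight-balanced digraphs}\label{th:const}
  Let $\G$ be strongly connected and weight-balanced, let each $f^i$ be
  closed convex, and let $\alpha>1/\mu^2$. For $\x(0)\in\dom\ft$ and
  $\z(0),\bv(0)\in\Z$, the dynamics~\eqref{eq:new} has a unique solution
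  on $[0,\infty)$. Along it, $(\x,\z)$ converges to an optimal pair,
  $\bv\to0$, and
  \[
    \|\Pi\x(t)\|+|\ft(\x(t))-\min f|=o(t^{-1/2}).
  \]
\end{theorem}
\begin{IEEEproof}
  The variables $\z$ and $\bv$ remain in $\Z$. Define
  \[
    \y=\Lap^\dagger\bv,\qquad\p=\z+\y,\qquad
    \w=(\x,\p,\y)\in\R^{nd}\times\Z\times\Z .
  \]
  Then $\bv=\Lap\y$, $\dot\y=\Pi\x-\Lap\y$, and $\dot\p=\Pi\x$. With
  $\Phi(\w)=\ft(\x)$, the dynamics becomes
  \begin{equation}\label{eq:B}
    \dot\w\in-\partial\Phi(\w)-B_\alpha\w,\qquad
    B_\alpha\w=(\alpha\Lap\x+\p-\y,\ -\Pi\x,\ \Lap\y-\Pi\x).
  \end{equation}
  The terms in $\p$ cancel in $\w^TB_\alpha\w$. Writing $r=\|\Pi\x\|$, we
  obtain
  \begin{equation}\label{eq:mono}
    \w^TB_\alpha\w=\alpha\x^T\Lap\x-2\y^T\Pi\x+\y^T\Lap\y
    \ge\alpha\mu r^2-2r\|\y\|+\mu\|\y\|^2 .
  \end{equation}
  For an optimal pair, let $\w^*=(\x^*,\p^*,0)$ and
  $V=\frac12\|\w-\w^*\|^2$. Since $B_\alpha\w^*=(\p^*,0,0)$, the
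  inequalities \eqref{eq:gap} and~\eqref{eq:mono} give, for all
  $\g\in\partial\ft(\x)$ and any $\alpha>0$,
  \begin{equation}\label{eq:key}
    (\w-\w^*)^T\big((\g,0,0)+B_\alpha\w\big)\ge
    D(\x)+\alpha\mu r^2-2r\|\y\|+\mu\|\y\|^2 .
  \end{equation}
  As $\alpha\mu^2>1$, the quadratic form in $(r,\|\y\|)$ is positive
  definite. Thus $\dot V\le-c(r^2+\|\y\|^2)$ for some $c>0$. So the
  solution given by Lemma~\ref{le:exist} is global, $V$ converges for
  every optimal pair, and $\Pi\x,\y\in L^2$. Lemma~\ref{le:conv} in the
  appendix, with $\bu=\alpha\Lap\x$, gives the convergence statement and
  $\dot\x\in L^2$. Hence $\dot\w\in L^2$.

  By~\eqref{eq:mono}, $\partial\Phi+B_\alpha$ is monotone, so the
  distance between two solutions is nonincreasing. Comparing $\w$ with
  its time shifts shows that $\|\dot\w\|$ is nonincreasing on the set
  where it exists. On that set,
  $\frac t2\|\dot\w(t)\|^2\le\int_{t/2}^t\|\dot\w\|^2\to0$. Thus $\dot\x$
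  and $\Pi\x=\dot\p$ are $o(t^{-1/2})$. Finally, \eqref{eq:gap} with
  $\g=-\dot\x-\alpha\Lap\x-\z$ gives
  \[
    -(\p^*)^T\Pi\x\le\ft(\x)-\min f\le
    -(\dot\x+\alpha\Lap\x)^T(\x-\x^*)-\z^T\Pi\x .
  \]
  Both bounds are $o(t^{-1/2})$. The estimates hold almost everywhere and
  extend to all $t$ by continuity.
\end{IEEEproof}

The monotone form~\eqref{eq:B} also tells us how to discretize. Let
$\prox_{\tau\Phi}=(I+\tau\partial\Phi)^{-1}$. Each agent can evaluate its
own component of $\prox_{\tau\ft}$.

\begin{corollary}\longthmtitle{Discrete-time counterpart
    of~\eqref{eq:new}}\label{co:discrete}
  Under the hypotheses of Theorem~\ref{th:const}, let
  $0<2\tau<(\max\{1,\alpha\}\|\Lap\|+\sqrt2)^{-1}$. Write
  $\hat\x_k=2\x_k-\x_{k-1}$, and likewise $\hat\z_k,\hat\bv_k$. From any
  $\x_{-1},\x_0$ and $\z_{-1}=\z_0=\bv_{-1}=\bv_0=0$, iterate
  \begin{gather*}
    \x_{k+1}=\prox_{\tau\ft}\big(\x_k-\tau(\alpha\Lap\hat\x_k+\hat\z_k)\big),\\
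    \z_{k+1}=\z_k+\tau\hat\bv_k,\qquad
    \bv_{k+1}=\bv_k+\tau\Lap(\hat\x_k-\hat\bv_k).
  \end{gather*}
  Then $(\x_k,\z_k)$ converges to an optimal pair.
\end{corollary}
\begin{IEEEproof}
  In the coordinates $\w$, the iteration reads
  $\w_{k+1}=\prox_{\tau\Phi}(\w_k-2\tau B_\alpha\w_k+\tau B_\alpha\w_{k-1})$.
  Malitsky and Tam~\cite[Theorem~2.5]{MT} proved that this iteration
  converges to a zero of $\partial\Phi+B_\alpha$ whenever a zero exists,
  $B_\alpha$ is monotone, and $2\tau\|B_\alpha\|<1$. Separating the
  diagonal blocks of $B_\alpha$ from the others gives
  $\|B_\alpha\|\le\max\{1,\alpha\}\|\Lap\|+\sqrt2$. The zeros are the
  points $(\x^*,\p^*,0)$ with $(\x^*,\p^*)$ an optimal pair.
\end{IEEEproof}

\subsection{A parameter-free dynamics on arbitrary digraphs}

We now let $\G$ be any strongly connected digraph. Agent $i$ keeps two
more scalars: a weight $q_i$, which balances the digraph, and a variable
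$\theta_i$, whose square root is its gain. Let
\[
  \Lap_q=\Lin\diag(q),\qquad\text{that is,}\qquad
  (\Lap_q\x)^i=d_i^{\rm in}q_ix^i-\sum_ja_{ij}q_jx^j .
\]
With $\Gamma=\diag(\sqrt{\theta_1},\dots,\sqrt{\theta_n})$ and
$\phi_i=\min\{1,\|(\Lap_q\x)^i\|^2\}$, the dynamics is
\begin{equation}\label{eq:adapt}
  \begin{gathered}
    \dot\x+\Gamma\Lap_q\x+\z\in-\partial\ft(\x),\qquad
    \dot\z=\bv,\qquad\dot\bv=\Lap_q(\x-\bv),\\
    \dot\theta=-\Lap_q\theta+\phi,\qquad\dot q=-\Lin q .
  \end{gathered}
\end{equation}
Agent $j$ broadcasts the $2d+2$ numbers $q_j(x^j,v^j,\theta_j,1)$.
Balancing a digraph by node weights is taken from~\cite{MO} and is
closely related to push-sum~\cite{NO,TG}. Gains driven by the local
disagreement appear in~\cite{LDSL,ZHLJ}, and square roots of accumulated
squares in~\cite{DHS}. Unequal gains destroy the monotonicity
in~\eqref{eq:mono}. The consensus term in $\dot\theta$, the saturation and
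the square root together make this defect integrable in time.

\begin{theorem}\longthmtitle{Asymptotic convergence of~\eqref{eq:adapt} on
    strongly connected digraphs}\label{th:main}
  Let $\G$ be strongly connected and let each $f^i$ be closed convex. For
  $\x(0)\in\dom\ft$, $\z(0)=\bv(0)=0$ and $\theta(0)=q(0)=\ones$, the
  dynamics~\eqref{eq:adapt} has a unique solution on $[0,\infty)$, and
  \begin{enumerate}
  \item $(\x,\z)$ converges to an optimal pair and $\bv\to0$; in
    particular, all agents converge to the same minimizer of $f$;
  \item the gains $\sqrt{\theta_i}$ converge to a common finite value;
  \item the average $\bar\x(t)=\frac1t\int_0^t\x$ satisfies
    $\|\Pi\bar\x(t)\|+|\ft(\bar\x(t))-\min f|=O(1/t)$.
  \end{enumerate}
\end{theorem}
\begin{IEEEproof}
  The matrix $\Lap_{q^\infty}$ has zero row and column sums. It is the
  Laplacian of the strongly connected, weight-balanced digraph with
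  weights $a_{ij}q_j^\infty$. In this proof, $\Lap$ denotes this matrix
  and $\mu$ its algebraic connectivity. The difference
  $\Delta(t)=\Lap_{q(t)}-\Lap$ decays exponentially. Since
  $\ones^T\Lap_q=0$, the variables $\z$ and $\bv$ remain in $\Z$.

  Let $[0,T)$ be the interval of existence given by Lemma~\ref{le:exist},
  with $U$ the set where all $\theta_i>0$. Fix an optimal pair. Below,
  $C$ denotes constants that may depend on the digraph and on this pair,
  but not on $t$ or $T$.

  \emph{Step 1: the gains stay close to each other.} Let
  $m=\frac1n\sum_i\theta_i$. Then $\dot m=\frac1n\sum_i\phi_i\in[0,1]$, so
  $1\le m\le1+t$. Also $\dot\theta_i\ge-nd_i^{\rm in}\theta_i$. Hence
  \begin{equation}\label{eq:theta}
    e^{-nd_i^{\rm in}t}\le\theta_i\le n(1+t).
  \end{equation}
  The vector $\delta=\Pi\theta$ satisfies
  $\dot\delta=-\Lap\delta+\Pi\phi-\Delta\theta$ and $\delta(0)=0$. Since
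  $\phi_i^2\le\phi_i$, we have $\|\phi\|^2\le n\dot m$, and Young's
  inequality gives
  \[
    \frac d{dt}\|\delta\|^2\le-\mu\|\delta\|^2
    +\frac2\mu\big(n\dot m+\|\Delta\theta\|^2\big).
  \]
  As $m$ is nondecreasing,
  $\frac d{dt}(m^{-3/2}\|\delta\|^2)\le m^{-3/2}\frac d{dt}\|\delta\|^2$.
  Integrating, and using $\int_0^Tm^{-3/2}\dot m\le2$ and~\eqref{eq:theta},
  we obtain
  \begin{equation}\label{eq:delta}
    \int_0^T\frac{\|\delta\|^2}{m^{3/2}}\,dt\le
    \frac2{\mu^2}\Big(2n+\int_0^T\|\Delta\theta\|^2dt\Big)\le C .
  \end{equation}

  \emph{Step 2: the Lyapunov inequality.} Define $\y,\p,\w,r,V$ as in the
  proof of Theorem~\ref{th:const}. Then
  \[
    \dot\w\in-\partial\Phi(\w)-B_{\sqrt m}\,\w
    -\big((\Gamma-\sqrt m\,I)\Lap\x,0,0\big)+\bm\varepsilon,
  \]
  where
  $\bm\varepsilon=\big(-\Gamma\Delta\x,\ \Lap^\dagger\Delta(\x-\bv),\
  \Lap^\dagger\Delta(\x-\bv)\big)$. By~\eqref{eq:theta},
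  \[
    |(\w-\w^*)^T\bm\varepsilon|\le C\sqrt{1+t}\,\|\Delta\|(1+V).
  \]
  Next, $|\sqrt{\theta_i}-\sqrt m|\le|\delta_i|/\sqrt m$, and therefore
  \[
    \big|(\x-\x^*)^T(\Gamma-\sqrt m\,I)\Lap\x\big|
    \le\sqrt{2V}\,\frac{\|\delta\|}{\sqrt m}\,\|\Lap\|\,r
    \le\frac{\mu\sqrt m}2r^2+\frac{\|\Lap\|^2\|\delta\|^2}{\mu\,m^{3/2}}V .
  \]
  We combine these bounds with \eqref{eq:key} for $\alpha=\sqrt m$ and
  with $2r\|\y\|\le\frac\mu2\|\y\|^2+\frac2\mu r^2$. This gives
  \begin{equation}\label{eq:V1}
    \dot V\le-D(\x)-\frac\mu2\|\y\|^2
    -\Big(\frac{\mu\sqrt m}2-\frac2\mu\Big)r^2+\eta_1(t)(1+V),
  \end{equation}
  where $\eta_1\ge0$ and, by~\eqref{eq:delta}, $\int_0^T\eta_1\le C$.

  \emph{Step 3: the times at which the gain is small.} Let
  $m_0=(2+4/\mu^2)^2$. When $m\ge m_0$, the bracket in~\eqref{eq:V1} is at
  least $\mu$. For the other times, note that
  $\min\{1,\|\Lap_q\x\|^2\}\le\sum_i\phi_i=n\dot m$, so
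  \[
    \|\Lap_q\x\|^2=\max\{1,\|\Lap_q\x\|^2\}\min\{1,\|\Lap_q\x\|^2\}
    \le C(1+V)\dot m .
  \]
  Since $\mu r\le\|\Lap_q\x\|+\|\Delta\x\|$, we get
  $r^2\le C(\dot m+\|\Delta\|^2)(1+V)$. The integral of $\dot m$ over the
  times at which $m<m_0$ is at most $m_0$. At those times we can
  therefore absorb $(\mu+2/\mu)r^2$ into the last term of~\eqref{eq:V1}.
  On all of $[0,T)$, then,
  \begin{equation}\label{eq:V2}
    \dot V\le-D(\x)-\frac\mu2\|\y\|^2-\mu r^2+\eta(t)(1+V),\qquad
    \eta\ge0,\quad\int_0^T\eta\le C .
  \end{equation}

  \emph{Step 4: conclusion.} By Gr\"onwall's inequality $V$ is bounded.
  Together with~\eqref{eq:theta}, this gives $T=\infty$. The function
  $V(t)-\int_0^t\eta(1+V)$ is nonincreasing and bounded below, so $V$
  converges. This holds for every optimal pair. Integrating~\eqref{eq:V2}
  also gives $D(\x)\in L^1$ and $\y,\Pi\x\in L^2$.

  It follows that $\Lap_q\x=\Lap\Pi\x+\Delta\x\in L^2$. Since
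  $n\dot m\le\|\Lap_q\x\|^2$, $m$ has a finite limit, and $\theta$ is
  bounded. Then $\delta\in L^2$ by~\eqref{eq:delta} and $\dot\delta$ is
  bounded, so $\delta\to0$. This proves (ii). Now
  $\bu=\Gamma\Lap_q\x$ and $\dot\z=\Lap\y$ belong to $L^2$, and
  Lemma~\ref{le:conv} proves (i).

  Finally, $\dot\p=\Pi\x+\Lap^\dagger\Delta(\x-\bv)$ and $\p$ is bounded,
  so $\int_0^t\Pi\x$ is bounded. By Jensen's inequality,
  $0\le D(\bar\x(t))\le\frac1t\int_0^\infty D(\x)$. The identity
  $\ft(\bar\x)-\min f=D(\bar\x)-(\p^*)^T\Pi\bar\x$ now gives (iii).
\end{IEEEproof}

\begin{remark}\longthmtitle{Information used by the agents}
  Agent $i$ needs $f^i$, its weights $a_{ij}$, and the total weight
  $d_i^{\rm in}$ with which others receive from it. The last item is the
  usual requirement of push-sum methods; see~\cite{HT} for the limitations
  of anonymous networks that lack it. On a weight-balanced digraph,
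  $d_i^{\rm in}=\sum_ja_{ij}$ and $q\equiv\ones$, so nothing is needed beyond
  what~\eqref{eq:PI} uses. \oprocend
\end{remark}

\begin{remark}\longthmtitle{Initialization}
  Unlike~\eqref{eq:PI}, the new dynamics need the auxiliary vectors to
  start with zero sum, as does the algorithm in~\cite{KCM}. Each agent
  can ensure this on its own by starting at zero. In~\eqref{eq:new} one
  can also set $\z=\Lap\bm\zeta$ and $\bv=\Lap\bm\xi$, with
  $\dot{\bm\zeta}=\bm\xi$ and $\dot{\bm\xi}=\x-\Lap\bm\xi$. Then
  $\bm\zeta(0)$ and $\bm\xi(0)$ are arbitrary, but the network averages of
  $\bm\zeta$ and $\bm\xi$ may grow polynomially. \oprocend
\end{remark}

\section{Conclusions and future work}

We have found the exact worst-case gain of the proportional-integral
dynamics on weight-balanced digraphs. We have also shown that it extends
to nonsmooth functions only on undirected graphs. The limitation belongs
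to that dynamics and not to directed communication: with one more vector
and two more scalars per agent, all closed convex problems that have an
optimal pair are solved on every strongly connected digraph, with bounded
gains and no tuning. Several questions remain open. On an individual
digraph we have determined the gain needed by~\eqref{eq:PI} only up to a
factor that depends on the digraph, and we do not claim that the bound
$1/\mu^2$ in Theorem~\ref{th:const} is optimal. It would also be of
interest to treat time-varying digraphs, to discretize~\eqref{eq:adapt},
and to remove the initialization requirement while keeping all states
bounded.

\appendix

The following result turns the integral estimates of
Theorems~\ref{th:const} and~\ref{th:main} into convergence to a point.

\begin{lemma}\longthmtitle{Convergence to an optimal pair}\label{le:conv}
  Let $\x$, $\z$, $\y$ be locally absolutely continuous on $[0,\infty)$,
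  with $\z,\y\in\Z$, and let $\ft(\x)$ obey the chain rule of
  Lemma~\ref{le:exist}. Suppose that
  $\dot\x+\z+\bu\in-\partial\ft(\x)$, that $\bu,\dot\z,\Pi\x,\y\in L^2$,
  and that
  \[
    V=\tfrac12\big(\|\x-\x^*\|^2+\|\z+\y-\p^*\|^2+\|\y\|^2\big)
  \]
  has a finite limit for every optimal pair. Then $\dot\x\in L^2$,
  $\y\to0$, and $(\x,\z)$ converges to an optimal pair.
\end{lemma}
\begin{IEEEproof}
  An optimal pair exists, so the three curves are bounded. By the chain
  rule, and since $\dot\z\in\Z$,
  \[
    \frac d{dt}\big(\ft(\x)+\z^T\x\big)
    =-\|\dot\x\|^2-\bu^T\dot\x+\dot\z^T\Pi\x
    \le-\tfrac12\|\dot\x\|^2+\tfrac12\|\bu\|^2+\dot\z^T\Pi\x .
  \]
  The function being differentiated is bounded below, and the last two
  terms are in $L^1$. Hence $\dot\x\in L^2$. We can therefore choose times
  $t_k\to\infty$ at which the inclusion holds, along which
  $\dot\x,\bu,\Pi\x,\y$ tend to zero and $(\x,\z)$ tends to some
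  $(\x^*,\p^*)$. Because $\partial\ft$ has closed graph, this is an optimal
  pair. The corresponding function $V$ has a limit and $V(t_k)\to0$, so
  $V\to0$.
\end{IEEEproof}

\end{document}
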